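# Beyond the effective rank: estimating smooth functionals under arbitrary Gaussian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koltchinskii and Zhilova showed that a $C^s$ functional of a Gaussian mean can be estimated with error $\|\Sigma\|^{1/2}+(\mathbb E\|\xi\|^2)^{s/2}$. They proved optimality for isotropic Euclidean noise and left the general case open. We show that for $s>2$ their bound is not sharp on any infinite-dimensional Banach space. In Hilbert space we replace $(\operatorname{tr}\Sigma)^{s/2}$ by $\sum_j j^{s/2-1}\lambda_j^{s/2}$. Our upper and lower bounds match for every covariance up to a factor that is at most a power of $\log\log(\dim)$. For $s\le 2$ we prove that the original rate is minimax for every covariance in every $s$-smooth Banach space. For $s\le1$ it is minimax in every Banach space.

## 1. Results

We observe $X=\theta+\xi$ in a separable Banach space $E$. The noise $\xi\neq0$ is centered Gaussian with known covariance $\Sigma$. Put
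$$\sigma=\|\Sigma\|^{1/2},\qquad \tau=(\mathbb E\|\xi\|^2)^{1/2}.$$
Write $s=m+\rho$ with an integer $m\ge0$ and $0<\rho\le1$. The norm $\|f\|_{C^s}$ is the maximum of the sup norms of $f,f',\dots,f^{(m)}$ and the $\rho$-Hölder constant of $f^{(m)}$. Derivatives are measured in operator norm. Define
$$\mathcal R_s=\sup_{\|f\|_{C^s}\le1}\ \inf_T\ \sup_{\|\theta\|\le1}\|T(X)-f(\theta)\|_{L_2}.$$
Let $\overline{\mathcal R}_s\ge \mathcal R_s$ be the same quantity with $\theta$ ranging over all of $E$. Implicit constants depend only on $s$.

### Previous results

Koltchinskii and Zhilova [KZ, Theorem 2.1] proved that
$$\overline{\mathcal R}_s\lesssim(\sigma+\tau^s)\wedge1. \tag{1}$$
(For $s\le1$ the estimator $f(X)$ gives this.) They obtained asymptotic efficiency when $\tau^s=o(\sigma)$. They proved the matching lower bound for isotropic noise in Euclidean space [KZ, Theorem 2.2], and stated that they could not extend it to general Gaussian shift models.

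Later work introduced other estimators, allowed non-Gaussian noise, and localized the assumptions on $f$ [ZLZ, KL, CK]. In the present problem these results give the rate (1). Further lower bounds concern particular finite-dimensional models [ZL, KL]. To my knowledge, (1) is the best known general bound, and its optimality for a general covariance was open even in Hilbert space.

### New results

When $E$ is a Hilbert space, let $\lambda_1\ge\lambda_2\ge\cdots$ be the positive eigenvalues of $\Sigma$, padded with zeros if there are finitely many. For $s>2$ put
$$S=\sum_{j\ge1}j^{s/2-1}\lambda_j^{s/2}.$$
Since $j\lambda_j\le\tau^2$, we have $\sigma^s\le S\le\tau^s$.

**Theorem 1.** Let $E$ be a Hilbert space and $s>2$. There is $q=q(s)>0$ such that the following hold with $\delta=S\log^q(e\tau^s/S)$.

(a) For every $\Sigma$,
$$(\sigma+S)\wedge1\ \lesssim\ \overline{\mathcal R}_s\ \lesssim\ (\sigma+\delta)\wedge1 .$$
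If $\tau\le1$, the same bounds hold for $\mathcal R_s$.

(b) If $\delta\le1$ and $\|f\|_{C^s}\le1$, there is an estimator $T$ with
$$\sup_{\theta\in E}\|T(X)-f(\theta)-f'(\theta)\xi\|_{L_2}\lesssim\delta+\sigma\delta^{1/(2s)}.$$

We always have $\delta\lesssim\tau^s$, and $\delta=o(\tau^s)$ whenever $S=o(\tau^s)$. Hölder's inequality gives, for any finite set $P$ of indices,
$$\Big(\sum_{j\in P}\lambda_j\Big)^{s/2}\le\Big(\sum_{j\in P}\frac1j\Big)^{s/2-1}\sum_{j\in P}j^{s/2-1}\lambda_j^{s/2}. \tag{2}$$
So in dimension $d\ge3$ the two sides of (a) differ by a factor $O((\log\log d)^q)$.

By (b), the condition $\tau^s=o(\sigma)$ for efficiency can be weakened to $\delta=o(\sigma)$. The error is then $f'(\theta)\xi+o_{L_2}(\sigma)$. The variance of $f'(\theta)\xi$ is locally asymptotically minimax when it is of order $\sigma^2$ [KZ, Theorem 2.4].

**Example.** Let $\lambda_j=1/(nj)$ for $j\le d$. Then $\tau^s\asymp n^{-s/2}(\log d)^{s/2}$, while $S\asymp n^{-s/2}\log d$. If $\log d\asymp n$, bound (1) is trivial. Theorem 1 gives consistency for every $s>2$, and efficiency at rate $n^{-1/2}$ for every $s>3$.

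**Theorem 2.** Let $E$ and $\xi$ be arbitrary.

(a) If $0<s\le1$, then $\mathcal R_s\asymp\tau^s\wedge1$.

(b) Let $1<s\le2$ and $\tau\le1$. Let $\|\cdot\|_0\le\|\cdot\|$ be a seminorm such that, for some $K\ge1$ and all $x,h$,
$$\|x+h\|_0^s+\|x-h\|_0^s\le2\|x\|_0^s+K\|h\|_0^s. \tag{3}$$
Then $\mathcal R_s\gtrsim\sigma+K^{-1}(\mathbb E\|\xi\|_0^2)^{s/2}$.

A Hilbert norm satisfies (3) with $K=2$. Hence (1) is the exact rate for every covariance in Hilbert space when $s\le2$.

Call (1) *sharp on $E$* if $\mathcal R_s\ge c(E,s)\,((\sigma+\tau^s)\wedge1)$ for every Gaussian noise in $E$, with $c(E,s)>0$.

**Theorem 3.** Let $E$ be infinite-dimensional.

1. For $s\le1$, (1) is sharp on $E$.
2. For $1<s<2$, it is sharp if $E$ has an equivalent norm satisfying (3), and only if $E$ has type $s$. If $E$ is a UMD space, it is sharp if and only if $E$ has type $s$.
3. For $s=2$, it is sharp if and only if $E$ has type 2.
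4. For $s>2$, it is not sharp.

For example, on $L_p$ and the Schatten classes with $1<p<\infty$, (1) is sharp exactly when $s\le\min(p,2)$.

Two points remain open: whether the logarithm in $\delta$ is needed, and whether type $s$ suffices in item 2 without UMD. The estimator of Theorem 1 searches over nets, and I make no claim about its computational cost.

## 2. Preliminaries

We use the following standard Gaussian inequalities. If $\phi$ is 1-Lipschitz, then $\operatorname{Var}\phi(\xi)\le\sigma^2$ and $\mathbb P(\phi(\xi)>\mathbb E\phi(\xi)+t)\le e^{-t^2/2\sigma^2}$. The same holds for a continuous seminorm, with its own weak variance in place of $\sigma^2$. Also $\operatorname{Var}\phi(\xi)\le\sigma^2\mathbb E\|\phi'(\xi)\|^2$ for smooth $\phi$, and $\mathbb E\|\xi\|^p\le C_p\tau^p$.

Call two priors on $\theta$ *confusable* if the resulting laws of $X$ are at total variation distance at most $1/2$. We need three elementary facts.

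**(F1)** Suppose that $f\le b$ almost surely under one of two confusable priors, and $f\ge b+\Delta$ almost surely under the other. Then every estimator has worst-case $L_2$ error at least $\Delta/4$. Indeed, the test that thresholds the estimator at $b+\Delta/2$ errs with probability at least $1/4$ under one of the priors.

**(F2)** Adding independent noise cannot decrease the minimax risk or increase total variation. In lower bounds we may therefore scale the noise down.

**(F3)** Let $u\in E^*$ and $v^2=\mathbb Eu(\xi)^2>0$. The vector $h=\Sigma u/v$ has $\|h\|\le\sigma$, $u(h)=v$, and Cameron–Martin norm 1. So the point masses at $0$ and $h$ are confusable.

Take $\|u\|\le1$, $v\ge\sigma/2$ and $f=\frac12\sin u(\cdot)$. Then (F1)–(F3) give
$$\mathcal R_s\gtrsim\sigma\wedge1. \tag{4}$$

On a Hilbert space, $\chi$ denotes a fixed smooth function of $\|x\|^2$ that equals 1 for $\|x\|\le1$ and 0 for $\|x\|\ge2$. Its derivative bounds do not depend on the dimension.

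## 3. The upper bound in Theorem 1

In this section $E$ is a Hilbert space and $s>2$, so $m\ge2$.

The idea is to remove blocks of coordinates one at a time, starting with the smallest eigenvalues. Suppose that the noise in a block is small relative to the entropy of the earlier blocks. We can then choose one value for that block which reproduces $f$ for all values of the earlier blocks at once. Substituting this value does not increase the $C^s$ norm. Blocks with noise of size $r_i$ therefore cost $\sum r_i^s$ instead of $(\sum r_i^2)^{s/2}$.

Adjacent blocks are not separated in this sense, so we remove separating blocks recursively. This is reminiscent of the Cantor-type blocking in [MPR].

### 3.1. One bias correction

Let $\eta$ be centered Gaussian, with $r^2=\mathbb E\|\eta\|^2$ and $v^2=\|\operatorname{Cov}\eta\|$. Put $A=2^m$ and
$$U_\eta g(x)=\sum_{i=1}^m a_i\,\mathbb E g(x+\sqrt{i-1}\,\eta),\qquad a_i=(-1)^{i-1}\binom mi .$$
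This is the bootstrap-chain correction of [KZ]. Clearly $\|U_\eta g\|_{C^s}\le A\|g\|_{C^s}$.

**Lemma 4.** Let $\mathcal F$ be a finite family in the unit ball of $C^s$. For each $x$,
$$\Big\|\max_{g\in\mathcal F}|U_\eta g(x+\eta)-g(x)|\Big\|_{L_2}\lesssim r^s+v\sqrt{\log(2|\mathcal F|)}. \tag{5}$$
For each $g\in\mathcal F$,
$$\|U_\eta g(x+\eta)-g(x)-g'(x)\eta\|_{L_2}\lesssim r^s+vr\|g''\|_\infty. \tag{6}$$

*Proof.* We have $\mathbb EU_\eta g(x+\eta)=\sum_i a_i\mathbb Eg(x+\sqrt i\,\eta)$. Expand to order $m$ at $x$. The odd terms have mean zero. The nonconstant even terms cancel, because $\sum a_i=1$ and $\sum a_ii^l=0$ for $1\le l<m$. So the bias is $O(r^s)$.

Gaussian concentration for the $A$-Lipschitz functions $U_\eta g$ and a union bound give (5). The map $y\mapsto U_\eta g(x+y)-g'(x)y$ has gradient $O((\|y\|+r)\|g''\|_\infty)$. The variance inequality then gives (6). ∎

### 3.2. The recursive estimator

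**Proposition 5.** There is $q=q(s)$ with the following property. Suppose $\tau\le1$, and put $\delta_0=S\log^q(e/S)$. For every $g$ with $\|g\|_{C^s}\le1$ there is an estimator $T$ with $|T|\le A$ and
$$\sup_{\|\theta\|\le1}\|T-g(\theta)-g'(\theta)\xi\|_{L_2}\lesssim\delta_0+\sigma\delta_0^{1/s}\|g''\|_\infty .$$

*Proof.* **Step 1: blocks.** Put
$$\beta=S^{2/(s-2)},\qquad\kappa=\beta S,\qquad Q=\lceil\kappa^{-3}\rceil+1 .$$
Note that $\beta,\kappa\le1$. Let $D_0=0$. Let $D_i$ be the least integer $D\ge Q\max(D_{i-1},1)$ such that $\sum_{D_{i-1}<j\le D}\lambda_j\ge\beta$. Let $N$ be the first $i$ for which no such $D$ exists. Since $\tau\le1$, we have $N\le2/\beta$.

For $i<N$, let $H_i$ be spanned by the eigenvectors with $D_{i-1}<j\le D_i$ and $\lambda_j>0$. Let $H_N$ be the orthogonal complement of these spaces. For $I\subset\{1,\dots,N\}$, a subscript $I$ denotes projection onto $H_I=\bigoplus_{i\in I}H_i$. Observations in distinct blocks are independent. Put
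$$r_I^2=\mathbb E\|\xi_I\|^2,\qquad r_i=r_{\{i\}},\qquad w(I)=\sum_{i\in I}(r_i^s+\kappa).$$

We have $r_N^2\le\beta$. For $i<N$, minimality of $D_i$ and monotonicity of $\lambda_j$ give
$$r_i^2\le\beta+\sum_{j\in P_i}\lambda_j,\qquad P_i=\big(D_{i-1},\,Q\max(D_{i-1},1)\big].$$
The sets $P_i$ are disjoint, and $\sum_{j\in P_i}1/j\le1+\log Q$. By (2),
$$w([1,N])\lesssim N\beta^{s/2}+N\kappa+(1+\log Q)^{s/2-1}S\lesssim S\log^{s/2-1}(e/S). \tag{7}$$

For $3\le a\le N$, put $M_a=(3/\kappa)^{D_{a-2}}$. The noise in $H_{[a,N]}$ has weak variance $v_a^2=\lambda_{D_{a-1}+1}\le1/D_{a-1}\le1/(QD_{a-2})$. Hence
$$v_a^2\log(2M_a)\le Q^{-1}\log(6/\kappa)\le6\kappa^2. \tag{8}$$

**Step 2: induction.** Let $\alpha=1-2/s\in(0,1)$. We prove the following for some $B=B(s)\ge2$ and all integers $k\ge0$.

> *Claim.* Let $I=[a,b]\subset[3,N]$ have $n<2^{\alpha^{-k}}$ elements. Let $\mathcal F$ be a family of at most $M_a$ functions in the unit ball of $C^s(H_I)$. Then there is a statistic $\hat\theta_I\in H_I$, depending only on $X_I$ and $\mathcal F$, such that for all $\|\theta_I\|\le1$,
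> $$\Big\|\max_{g\in\mathcal F}|g(\hat\theta_I)-g(\theta_I)|\Big\|_{L_2}\le B^{k+1}w(I).$$

The construction uses only Gaussian integrals, finite maxima, countable infima, and the first point of a fixed countable set satisfying an inequality. It is therefore jointly measurable when $\mathcal F$ depends measurably on a parameter. So we may apply the claim conditionally.

Let $h=\lceil n^\alpha\rceil$. Split $I$ into residue classes modulo $h$, and let $G$ be a class with the smallest $r_G$. By Hölder's inequality,
$$r_G^2\le\frac1h\sum_{i\in I}r_i^2\le\frac{n^\alpha}h\Big(\sum_{i\in I}r_i^s\Big)^{2/s}.$$
Thus $r_G^s\le w(I)$.

Let $J_1<\dots<J_p$ be the maximal intervals of $I\setminus G$. Each has at most $h-1<n^\alpha$ elements. If $k=0$, then $n=1$ and $p=0$. If $k\ge1$, the claim for $k-1$ applies to each $J_l$.

For $g\in\mathcal F$ and $x\in H_{I\setminus G}$, put
$$\tilde g(x)=A^{-1}U_{\xi_G}g(X_G+x).$$
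These functions are known once $X_G$ is observed, and they lie in the unit ball of $C^s$. By (5) and (8), for some $C=C(s)$,
$$\Big\|\max_g|A\tilde g(\theta_{I\setminus G})-g(\theta_I)|\Big\|_{L_2}\le Cw(I). \tag{9}$$

We construct $\hat\theta_{J_p},\dots,\hat\theta_{J_1}$ in this order. Fix a $\kappa$-net $\mathcal N_l$ of the unit ball of $H_{J_1\cup\dots\cup J_{l-1}}$, of cardinality at most $(3/\kappa)^{\dim}$. Consider the following family on $H_{J_l}$:
$$\mathcal F_l=\big\{x\mapsto\tilde g(y+x+\hat\theta_{J_{l+1}}+\dots+\hat\theta_{J_p}):\ g\in\mathcal F,\ y\in\mathcal N_l\big\}.$$
Let $a'=\min J_l$. If $l=1$, then $|\mathcal F_l|\le M_a\le M_{a'}$. If $l>1$, then $a'-1\in G$, so $J_1\cup\dots\cup J_{l-1}\subset[a,a'-2]$. Therefore
$$|\mathcal F_l|\le(3/\kappa)^{D_{a-2}+D_{a'-2}-D_{a-1}}\le M_{a'}.$$
The family $\mathcal F_l$ depends only on $X_G,X_{J_{l+1}},\dots,X_{J_p}$, which are independent of $X_{J_l}$. Conditionally on them, the induction hypothesis defines $\hat\theta_{J_l}$.

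Put $z_l=\theta_{J_1}+\dots+\theta_{J_l}+\hat\theta_{J_{l+1}}+\dots+\hat\theta_{J_p}$. Replace $\theta_{J_1}+\dots+\theta_{J_{l-1}}$ by a nearest point of $\mathcal N_l$. Since each $\tilde g$ is 1-Lipschitz,
$$\Big\|\max_g|\tilde g(z_l)-\tilde g(z_{l-1})|\Big\|_{L_2}\le2\kappa+B^kw(J_l).$$
Now $z_p=\theta_{I\setminus G}$, and $z_0$ is a statistic. Sum over $l$ and use (9). The statistics $T_g=A\tilde g(z_0)$ satisfy
$$\Big\|\max_g|T_g-g(\theta_I)|\Big\|_{L_2}\le(C+2A+AB^k)\,w(I).$$

We finish with a minimum-distance selection, as in [Y]. Let $\hat\theta_I$ be the first point $x$ of a fixed countable dense subset of $H_I$ that minimizes $\max_g|T_g-g(x)|$ to within $\kappa$. Then
$$\max_g|g(\hat\theta_I)-g(\theta_I)|\le2\max_g|T_g-g(\theta_I)|+\kappa .$$
The claim follows with $B=2C+6A+1$.

**Step 3: the first two blocks.** Let $k$ be least with $N<2^{\alpha^{-k}}$. Since $N\le2/\beta$, we have $B^{k+1}\lesssim\log^{q_0}(e/S)$, where $q_0=\log B/\log(1/\alpha)$. Put $q=q_0+s/2-1$. By (7), $B^{k+1}w([1,N])\lesssim\delta_0$.

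Let $G=\{1,2\}\cap[1,N]$ and $I=[3,N]$. Conditionally on $X_G$, apply the claim to the single function $A^{-1}U_{\xi_G}g(X_G+\cdot)$ on $H_I$. Put
$$T=U_{\xi_G}g(X_G+\hat\theta_I),$$
with $\hat\theta_I=0$ if $I$ is empty. Then $|T|\le A$ and
$$\|T-U_{\xi_G}g(\theta+\xi_G)\|_{L_2}\lesssim\delta_0 .$$
By (7), $r_G^s\lesssim\delta_0$. By (8), $\|g'(\theta)\xi_I\|_{L_2}\lesssim\kappa\le\delta_0$. Applying (6) with $\eta=\xi_G$ completes the proof. ∎

### 3.3. Localization

We now prove Theorem 1(b). It implies the upper bound in (a), since $T=0$ can be used when $\delta>1$. The splitting of the observation and the Taylor estimator below follow [N, KL].

Generate independent $\eta_0,\dots,\eta_m\sim N(0,(m+1)\Sigma)$ with average $\bar\eta$, and put $Y_i=X+\eta_i-\bar\eta$. The vectors $\xi_i=Y_i-\theta$ are independent $N(0,(m+1)\Sigma)$, and $\mathbb E[\xi_1\mid X]=\xi$. It suffices to prove (b) for a function of the $Y_i$, with $\xi_1$ in place of $\xi$. Averaging over the $\eta_i$ then gives the required estimator, by Jensen's inequality.

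Choose a radius $R$ and a polynomial $P$ as follows.

- **Case 1: $\tau^{2s}\ge S$.** Let $R=2\sqrt{m+1}\max(\tau,1)$ and $P=0$.
- **Case 2: $\tau^{2s}<S$.** Let $R=2\sqrt{m+1}\,\tau$, and let $P$ be the Taylor polynomial of $f$ of degree $m$ at $Y_0$. Here $\tau\le\delta^{1/(2s)}\le1$.

In both cases $\log(eR^s/S)\lesssim\log(e\tau^s/S)$. In Case 1 this uses $1/S\le(\tau^s/S)^2$.

Let $h=f-P$. Then $\|h^{(j)}(x)\|\le(R+\|x-Y_0\|)^{s-j}$ for $j\le m$, and $h^{(m)}$ has $\rho$-Hölder constant at most 1. So for a small $c=c(s)>0$, the function
$$g(x)=cR^{-s}\chi(x)\,h(Y_0+Rx)$$
has $\|g\|_{C^s}\le1$. Also $\|g''\|_\infty\lesssim R^{2-s}$. In Case 1 this follows by differentiation, and in Case 2 from $R\lesssim1$.

Conditionally on $Y_0$, apply Proposition 5 to $g$ and the observation $(Y_1-Y_0)/R$. Its mean is $-\xi_0/R$. Its noise has parameters $\tau'\le1/2$, $\sigma'\asymp\sigma/R$ and $S'\asymp S/R^s$. Multiply the resulting estimator by $R^s/c$ and call it $T_h$. Put
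$$W=T_h-h(\theta)-h'(\theta)\xi_1 .$$
On the event $\|\xi_0\|\le R$, the conditional $L_2$ norm of $W$ is at most a constant times
$$R^s\Big(\frac\delta{R^s}+\frac\sigma R\cdot\frac{\delta^{1/s}}R\cdot R^{2-s}\Big)=\delta+\sigma\delta^{1/s}.$$
The complementary event has probability at most $\exp(-R^2/(8(m+1)\sigma^2))\lesssim(\sigma/R)^{4s}$. Moreover $|W|\lesssim(R+\|\xi_0\|+\|\xi_1\|)^s$, so $\|W\|_{L_4}\lesssim R^s$. This event therefore contributes $O(\sigma^s)=O(\delta)$. Thus
$$\|W\|_{L_2}\lesssim\delta+\sigma\delta^{1/s},$$
which settles Case 1.

In Case 2, put
$$T_P=\sum_{j=0}^m\frac1{j!}f^{(j)}(Y_0)[Y_1-Y_0,\dots,Y_j-Y_0].$$
In the $j$th term, replace $Y_1,\dots,Y_j$ by $\theta$ one at a time. Each difference is linear in one $\xi_i$, with a coefficient independent of $\xi_i$. So it has $L_2$ norm $O(\sigma\tau^{j-1})$. Hence
$$\|T_P-P(\theta)-f'(Y_0)\xi_1\|_{L_2}\lesssim\sigma\tau .$$
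Finally, $\|f'(Y_0)-f'(\theta)\|\le\|\xi_0\|$ and $\|h'(\theta)\|\le\|\xi_0\|^{s-1}$. Therefore
$$\|T_h+T_P-f(\theta)-f'(\theta)\xi_1\|_{L_2}\lesssim\delta+\sigma\delta^{1/s}+\sigma\tau\lesssim\delta+\sigma\delta^{1/(2s)}.\qquad∎$$

## 4. The lower bound in Theorem 1

As in [N, KZ], we place bumps on separated sets. Here we hide the same bit in every dyadic block, so that the contributions of the blocks add.

**Lemma 6.** Let $d\ge d_0$, an absolute constant. Let $v>0$ and $r^2=dv/64$. There are disjoint nonempty finite sets $V^0,V^1$ on the sphere of radius $r$ in $\mathbb R^d$ such that:

- their union is $r$-separated;
- the uniform mixtures of $N(x,vI)$ over $V^0$ and over $V^1$ are within $2e^{-d/128}$ in total variation.

*Proof.* For each set, draw $M=\lceil e^{d/32}\rceil$ independent uniform points of $\{\pm r/\sqrt d\}^d$. By Hoeffding's inequality, a given pair is at distance less than $r$ with probability at most $e^{-d/8}$. So separation fails with probability at most $8e^{-d/16}$.

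The density of $N(x,vI)$ relative to $N(0,vI)$ has squared $L_2$ norm $e^{r^2/v}=e^{d/64}$. The difference of the two mixture densities thus has expected squared $L_2$ norm at most $2e^{d/64}/M\le2e^{-d/64}$. So the expected total variation is at most $e^{-d/128}$. By Markov's inequality, both properties hold with positive probability for large $d$. ∎

By (F2) we may assume $S\le1$. No rescaling is needed if $\tau\le1$. Consider the block of coordinates $2^k<j\le2^{k+1}$, and put
$$v_k=\lambda_{2^{k+1}},\qquad r_k^2=2^kv_k/64 .$$
Fix an absolute $k_0$ with $2^{k_0}\ge d_0$ and $\sum_{k\ge k_0}2e^{-2^k/128}\le1/2$. Monotonicity of the eigenvalues gives
$$\sum_kr_k^2\le\tau^2,\qquad\sum_kr_k^s\le S\lesssim\sigma^s+\sum_{k\ge k_0}r_k^s. \tag{10}$$

Take any finite set of indices $k\ge k_0$ with $v_k>0$, and let $V_k^0,V_k^1$ come from Lemma 6. Under the prior $\pi_i$, the blocks $\theta_k$ are independent and uniform on $V_k^i$, and all other coordinates vanish. These priors are confusable, by (F2) and subadditivity of total variation for product measures. They are supported in the ball of radius $\tau$.

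Define
$$f(\theta)=\sum_kf_k(\theta_k),\qquad f_k(y)=r_k^s\sum_{x\in V_k^1}\chi\big(5(y-x)/r_k\big).$$
The bumps in $f_k$ have disjoint supports. So $\|f_k^{(j)}\|_\infty\lesssim r_k^{s-j}$ for $j\le m+1$, and $f_k^{(m)}$ has $\rho$-Hölder constant $O(1)$. In particular, $|f|\lesssim\sum r_k^s\le1$ and $\|f'\|^2\lesssim\sum r_k^{2s-2}\le1$.

For $j\ge2$, a block-diagonal $j$-linear form has norm equal to the largest norm of its blocks, by Cauchy–Schwarz. Apply this to $f^{(j)}(x)$ and to $f^{(m)}(x)-f^{(m)}(y)$. It follows that $\|f\|_{C^s}\lesssim1$.

We have $f=0$ under $\pi_0$ and $f=\sum_kr_k^s$ under $\pi_1$. Now (F1), (4) and (10) give the lower bound $\sigma+S$, up to a constant. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

A general norm has no block decomposition. We replace it by a chaining tree, using two classical results.

**Majorizing measure theorem** [T, Theorem 2.4.1]. Let $(Z_u)_{u\in V}$ be a finite centered Gaussian family, with pseudometric $\|Z_u-Z_{u'}\|_{L_2}$. Put $N_k=2^{2^k}$. A sequence of successively finer partitions $\mathcal A_k$ of $V$ is *admissible* if $|\mathcal A_0|=1$ and $|\mathcal A_k|\le N_k$. Let $A_k(u)$ be the cell of $\mathcal A_k$ containing $u$, and put
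$$\gamma_2=\inf_{(\mathcal A_k)}\max_u\sum_{k\ge0}2^{k/2}\operatorname{diam}A_k(u).$$
Then $L^{-1}\gamma_2\le\mathbb E\max_uZ_u\le L\gamma_2$ for an absolute constant $L$.

**Hypercontractivity** [Ne]. If $\zeta,\zeta'$ are independent copies of a centered Gaussian vector and $0\le t\le1$, then
$$\big\|\mathbb E[\phi(\zeta)\mid t\zeta+\sqrt{1-t^2}\,\zeta']\big\|_{L_2}\le\|\phi(\zeta)\|_{L_{1+t^2}}.$$

**Lemma 7.** Let $\|\cdot\|_0\le\|\cdot\|$ be any seminorm. Put $\tau_0^2=\mathbb E\|\xi\|_0^2$ and $\mathcal U=\{u\in E^*:|u(\cdot)|\le\|\cdot\|_0\}$. There are confusable priors $\pi_0,\pi_1$ on $\{\|\theta\|\le\tau\}$, a maximum $F$ of finitely many elements of $\mathcal U$, and $b\ge0$ such that
$$F\le b\quad\pi_0\text{-a.s.},\qquad F\ge b+c\tau_0\quad\pi_1\text{-a.s.}$$
Here $c\in(0,1)$ is an absolute constant.

The proof thins the chaining tree at random. It is a multiscale form of Wyner's soft covering [W]. A different link between majorizing measures and Bayesian estimation appears in [Z].

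*Proof.* We may assume $\tau_0>0$. Let $\sigma_0^2=\sup_{u\in\mathcal U}\mathbb Eu(\xi)^2$, and let $C_0$ be a large absolute constant. If $\tau_0\le C_0\sigma_0$, apply (F3) with $u\in\mathcal U$ and $v\ge\sigma_0/2$, and take $F=u$, $b=0$.

Assume now that $\tau_0>C_0\sigma_0$. Since $\operatorname{Var}\|\xi\|_0\le\sigma_0^2$, there is a finite $V\subset\mathcal U$ such that $G=\max_{u\in V}u$ satisfies
$$w:=\mathbb EG(\xi)\ge\tau_0/2.$$
Choose admissible partitions for $(u(\xi))_{u\in V}$ with
$$\max_u\sum_k2^{k/2}\operatorname{diam}A_k(u)\le Lw. \tag{11}$$
We may assume that they eventually consist of singletons. Fix an absolute integer $j\ge5$ with $L^22^{-j/2}\le1/16$. Define $a>0$ by $a^2=2^{-j-2}$. Then $a<1/10$.

**Step 1: likelihood ratios.** Let $\mu$ be the law of $\xi$, and let $\zeta\sim\mu$ be independent of $\xi$. Let $u_\zeta$ be the first element of $V$, in a fixed order, that maximizes $u(\zeta)$. Let $P$ be the law of $X=a\zeta+\xi$.

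For a cell $A$, put $p_A=\mathbb P(u_\zeta\in A)$. We ignore cells with $p_A=0$. Given $u_\zeta\in A$, the law of $X$ has $P$-density
$$\ell_A=\mathbb P(u_\zeta\in A\mid X)/p_A .$$
Hypercontractivity with $t^2=a^2/(1+a^2)\le a^2$ gives $\|\ell_A\|^2_{L_2(P)}\le p_A^{-2a^2}$. By concavity,
$$\sum_{A\in\mathcal A_{i+j}}p_A\|\ell_A\|_{L_2(P)}^2\le N_{i+j}^{2a^2}=N_i^{1/2}. \tag{12}$$

**Step 2: a thin random tree.** Choose $n\ge5$ so that $\mathcal A_{n+j}$ consists of singletons. Build a tree with a root and generations numbered $5,\dots,n$. The root has $N_5$ children. Each vertex of generation $i<n$ has $N_i$ children. Thus generation $i$ has $N_i$ vertices.

Label the root by $V$. Given the earlier labels, label the vertices of generation $i$ independently. A vertex whose parent has label $A'$ receives the label $A\in\mathcal A_{i+j}$, $A\subset A'$, with probability $p_A/p_{A'}$. Its unconditional label distribution is then $(p_A)_{A\in\mathcal A_{i+j}}$.

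Let $\Lambda_i$ be the average of $\ell_A$ over the labels in generation $i$, and let $\Lambda_4=1$. Since $\sum_{A\subset A'}(p_A/p_{A'})\ell_A=\ell_{A'}$, the sequence $(\Lambda_i)$ is an $L_2(P)$-valued martingale. Conditional independence and (12) give
$$\mathbb E\|\Lambda_n-1\|_{L_2(P)}^2\le\sum_{i\ge5}N_i^{-1}N_i^{1/2}\le2^{-15}. \tag{13}$$

Let $\nu$ be the average, over the leaves with labels $\{u\}$, of the law of $\zeta$ given $u_\zeta=u$. Then $\mathbb E\nu=\mu$. If $\zeta\sim\nu$, the law $P_\nu$ of $X$ has $P$-density $\Lambda_n$. By (13), $\mathbb E\,\mathrm{TV}(P_\nu,P)\le0.01$.

**Step 3: separation.** Let $F$ be the maximum of the functionals labelling the leaves. Then $F=G$ holds $\nu$-almost surely.

Partition the leaves trivially for $i<5$, by their ancestor in generation $i$ for $5\le i\le n$, and into singletons for $i>n$. This sequence is admissible. For $i\ge5$, the labels in one class lie in one cell of $\mathcal A_{i+j}$. Also $\operatorname{diam}V\le2\sigma_0$. So for every realization of the tree, the majorizing measure theorem and (11) give
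$$\int F\,d\mu\le L\big(23\sigma_0+2^{-j/2}Lw\big)\le w/8,$$
provided $C_0$ is large enough.

Put
$$\Omega_0=\{F\le w/4,\ \|\cdot\|\le10\tau\},\qquad\Omega_1=\{G\ge w/2,\ \|\cdot\|\le10\tau\}.$$
Under $\mu$, both $F$ and $G$ have variance at most $\sigma_0^2$. For large $C_0$, the inequalities of Chebyshev and Markov give $\mu(\Omega_0^c),\mu(\Omega_1^c)\le0.02$. The set $\Omega_1$ does not depend on the tree. Hence some realization of the tree satisfies
$$\mathrm{TV}(P_\nu,P)+\nu(\Omega_1^c)\le0.03 .$$

Fix this realization. Let $\pi_0$ and $\pi_1$ be the laws of $a\zeta$ for $\zeta\sim\mu(\cdot\mid\Omega_0)$ and $\zeta\sim\nu(\cdot\mid\Omega_1)$, respectively. Both are supported in the ball of radius $\tau$. The corresponding laws of $X$ are within $0.05$ in total variation. Finally, $F\le aw/4$ under $\pi_0$, and $F\ge aw/2$ under $\pi_1$. Take $b=aw/4$, and note that $aw/4\ge a\tau_0/8$. ∎

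*Proof of Theorem 2.* In (a), take $\|\cdot\|_0=\|\cdot\|$ and assume $\tau\le1$, using (F2). With $F$ and $b$ from Lemma 7, define
$$\Delta(x)=\inf\{\|x-y\|_0:F(y)\le b\},\qquad g=\Delta^s .$$
The function $\Delta$ is convex and 1-Lipschitz. It vanishes under $\pi_0$ and is at least $c\tau_0$ under $\pi_1$.

If $s\le1$, then $f=g\wedge1$ has $\|f\|_{C^s}\le1$. So (F1) gives $\mathcal R_s\gtrsim\tau^s$. The estimators $f(X)$ and $0$ give the matching upper bound. This proves (a).

Let $1<s\le2$. Apply (3) at $x-y$ and take the infimum over $y$ with $F(y)\le b$. This gives
$$g(x+h)+g(x-h)-2g(x)\le K\|h\|^s .$$
The continuous convex function $g$ has a subgradient at each point. The last inequality shows that this subgradient is a Fréchet derivative, with
$$0\le g(x+h)-g(x)-g'(x)h\le K\|h\|^s .$$
For $\|h\|=\|y-x\|$, it follows that
$$(g'(y)-g'(x))h\le g(y+h)-g(y)-g'(x)h\le K\|y+h-x\|^s\le4K\|h\|^s .$$
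Thus $g'$ is $(s-1)$-Hölder with constant $4K$. Also $\|g'\|\le s\Delta^{s-1}\le6$ on $\{\Delta\le3\}$.

Let $\psi$ be smooth and nondecreasing, with $\psi(t)=t$ on $[0,1]$ and $\psi$ constant on $[2,\infty)$. Put $f=\psi\circ g$. Then $f$ and $f'=\psi'(g)g'$ are bounded by absolute constants, and $f'=0$ where $\Delta\ge2$.

If $\|x-y\|\le1$, then either $f'(x)=f'(y)=0$ or the segment $[x,y]$ lies in $\{\Delta\le3\}$. In both cases $\|f'(x)-f'(y)\|\lesssim K\|x-y\|^{s-1}$. Hence $\|f\|_{C^s}\lesssim K$.

We have $f=0$ under $\pi_0$ and $f\ge(c\tau_0)^s$ under $\pi_1$. Now (F1) and (4) prove (b). ∎

## 6. Proof of Theorem 3

Item 1 is Theorem 2(a). Below, the $Z_i$ are independent standard normal variables.

**Sufficiency in items 2 and 3.** By (F2) we may assume $\tau\le1$. If an equivalent norm satisfies (3), apply Theorem 2(b) to a multiple of it. A UMD space of type $s$ has martingale type $s$ [HNVW, §4.3], and martingale type $s$ yields an equivalent norm satisfying (3) [P].

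If $E$ has type 2, then every operator $J:\ell_2^n\to E$ satisfies
$$\Big(\mathbb E\Big\|\sum_iZ_iJe_i\Big\|^2\Big)^{1/2}\le C(E)\,\pi_2(J^*)$$
[DJT, Chapter 12]. Here $\pi_2(J^*)^2$ is the supremum of $\sum_l\|J^*u_l\|^2$ over finite families $u_l\in E^*$ with $\sum_lu_l(x)^2\le\|x\|^2$ for all $x$.

Apply this to a long partial sum of a Gaussian series for $\xi$. We obtain a seminorm $\|x\|_0=(\sum_lu_l(x)^2)^{1/2}\le\|x\|$ with $\mathbb E\|\xi\|_0^2\ge c(E)\tau^2$. It satisfies (3) with $K=2$, so Theorem 2(b) applies.

**Necessity in items 2 and 3.** Let $1<s\le2$, $\|f\|_{C^s}\le1$ and $\xi=\sum_{i\le n}Z_ix_i$. Add the summands to $\theta$ one at a time. By first-order Taylor expansion, the $i$th summand changes the expectation of $f$ by at most $\|x_i\|^s$. Since $\operatorname{Var}f(X)\le\sigma^2$,
$$\overline{\mathcal R}_s\le\sigma+\sum_i\|x_i\|^s,\qquad\sigma\le\Big(\sum_i\|x_i\|^s\Big)^{1/s}.$$
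If $E$ does not have type $s$, we can arrange $\tau=1$ with $\sum_i\|x_i\|^s$ arbitrarily small. So (1) is not sharp.

**Item 4.** By Dvoretzky's theorem, for every $d$ there is a $d$-dimensional subspace $H\subset E$ with a Euclidean norm satisfying $\|x\|\le|x|\le2\|x\|$. Let $h_d=\sum_{j\le d}1/j$. Take $\xi$ in $H$ with Euclidean eigenvalues $\lambda_j=1/(jh_d)$. In the norm of $E$ we have $\tau\in[1/2,1]$. In the Euclidean norm, $\sigma=h_d^{-1/2}$ and $S=h_d^{1-s/2}$.

Let $\Pi$ be any bounded projection onto $H$. The vector $z=X-\Pi X=\theta-\Pi\theta$ is observed exactly. If $\|f\|_{C^s}\le1$, then $f(z+\cdot)$ has $C^s$ norm at most 1 on $(H,|\cdot|)$. Apply the estimator of Theorem 1 to this function and the observation $\Pi X$. It depends measurably on $z$, and its error bound is uniform in $\Pi\theta$. Therefore
$$\overline{\mathcal R}_s\lesssim h_d^{-1/2}+h_d^{1-s/2}\log^q(eh_d)\longrightarrow0\qquad(d\to\infty).$$
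The right side of (1) stays bounded away from zero, so (1) is not sharp on $E$. ∎

## References

[CK] W. Chang, A. K. Kuchibhotla, Sharp debiasing for smooth functional estimation in Banach spaces, arXiv:2604.01470.

[DJT] J. Diestel, H. Jarchow, A. Tonge, *Absolutely Summing Operators*, Cambridge University Press, 1995.

[HNVW] T. Hytönen, J. van Neerven, M. Veraar, L. Weis, *Analysis in Banach Spaces*, Vol. I, Springer, 2016.

[KL] V. Koltchinskii, M. Li, Functional estimation in high-dimensional and infinite-dimensional models, arXiv:2310.16129.

[KZ] V. Koltchinskii, M. Zhilova, Efficient estimation of smooth functionals in Gaussian shift models, arXiv:1810.02767.

[MPR] F. Merlevède, M. Peligrad, E. Rio, Bernstein inequality and moderate deviations under strong mixing conditions, *High Dimensional Probability V*, 2009.

[N] A. Nemirovski, Topics in non-parametric statistics, Lecture Notes in Mathematics 1738, Springer, 2000.

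[Ne] E. Nelson, The free Markoff field, *J. Funct. Anal.* 12 (1973).

[P] G. Pisier, Martingales with values in uniformly convex spaces, *Israel J. Math.* 20 (1975).

[T] M. Talagrand, *Upper and Lower Bounds for Stochastic Processes*, Springer, 2014.

[W] A. Wyner, The common information of two dependent random variables, *IEEE Trans. Inform. Theory* 21 (1975).

[Y] Y. Yatracos, Rates of convergence of minimum distance estimators and Kolmogorov's entropy, *Ann. Statist.* 13 (1985).

[Z] I. Zadik, A Bayesian proof and interpretation of Talagrand's majorizing measure theorem, arXiv:2605.30321.

[ZL] F. Zhou, P. Li, A Fourier analytical approach to estimation of smooth functions in Gaussian shift model, arXiv:1911.02010.

[ZLZ] F. Zhou, P. Li, C.-H. Zhang, High-order statistical functional expansion and its application to some nonsmooth problems, arXiv:2112.15591.
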